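\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem*{claim*}{Claim}

\newcommand{\s}{\mathbf{S}}
\newcommand{\Ur}{\mathbf{U}}
\newcommand{\M}{\mathbf{M}}

\title{A short proof that the Urysohn sphere is oscillation stable.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Nguyen Van Th\'e and Sauer that the Urysohn sphere is oscillation stable. The proof embeds a cone over the sphere back into the sphere and iterates this embedding. It uses no Ramsey theorem, no amalgamation and no homogeneity.
\end{abstract}

\maketitle

\section{Introduction.}

This note gives an elementary solution to the distortion problem for the Urysohn sphere. The problem can be posed for any metric space $\mathbf{X}$. For $Y\subset\mathbf{X}$ and $\varepsilon\geqslant 0$, put
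\[ (Y)_\varepsilon=\{x\in\mathbf{X} : \exists y\in Y\ \ d(x,y)\leqslant\varepsilon\}. \]
Say that $\mathbf{X}$ is \emph{$\varepsilon$-indivisible} if each finite partition $\gamma$ of $\mathbf{X}$ has a part $\Gamma$ for which $(\Gamma)_\varepsilon$ contains an isometric copy of $\mathbf{X}$. The space is \emph{approximately indivisible} if this holds for all $\varepsilon>0$, and \emph{indivisible} if it holds for $\varepsilon=0$. The original distortion problem concerned Hilbert space, where the answer is negative:

\begin{thm*}[Odell--Schlumprecht \cite{OS}]
The unit sphere of $\ell_2$ is not approximately indivisible.
\end{thm*}

The Urysohn sphere $\s$ is the version with diameter $1$ of the space constructed in \cite{U}. All we need to know about it is that it is complete, separable, of diameter $1$, and \emph{universal}: it contains an isometric copy of each separable metric space of diameter at most $1$. We give a new proof of:

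\begin{thm}[Nguyen Van Th\'e--Sauer \cite{NS}]\label{thm:main}
The space $\s$ is approximately indivisible.
\end{thm}

Equivalently, $\s$ is \emph{oscillation stable}: each bounded uniformly continuous real function on $\s$ has arbitrarily small oscillation on suitable isometric copies of $\s$.

The proof in \cite{NS} goes through the spaces $\Ur_m$, $m\geqslant1$. Here $\Ur_m$ is the countable ultrahomogeneous metric space with distances in $\{0,\ldots,m\}$ which contains a copy of each countable metric space with such distances. Lopez-Abad and Nguyen Van Th\'e \cite{LN} had reduced Theorem~\ref{thm:main} to the following statement.

\begin{thm}[Nguyen Van Th\'e--Sauer \cite{NS}]\label{thm:discrete}
All the spaces $\Ur_m$ are indivisible.
\end{thm}

We do not need this reduction. By universality, a cone over $\s$ embeds into $\s$. This yields a family of self-maps of $\s$ which runs from a constant map to an isometric embedding. The desired copy of $\s$ is obtained by composing these maps, and two short inductions on finite words tell us which compositions to take. Theorem~\ref{thm:discrete} follows from the same lemmas.

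Section~\ref{section:earlier} compares the argument with earlier ones and records what it borrows from them. Section~\ref{section:notations} introduces the tools and derives Theorem~\ref{thm:main}, leaving only Lemma~\ref{lem:sequence}, which is proved in section~\ref{section:proof}. Section~\ref{section:appendix} derives Theorem~\ref{thm:discrete}.

\section{Earlier proofs of oscillation stability.}\label{section:earlier}

The original argument \cite{NS} works with orbits of Kat\v{e}tov maps in $\Ur_m$. It passes repeatedly to smaller copies of $\Ur_m$, which are produced by amalgamation. Sauer \cite{Sa} extended Theorem~\ref{thm:discrete} to all countable Urysohn spaces with finitely many distances.

A second approach codes points by words and applies the dual Ramsey theorem of Carlson and Simpson \cite{CS}. It was introduced by Hubi\v{c}ka \cite{Hu} and developed in \cite{BCHKNV}, for the more general purpose of bounding big Ramsey degrees. The simplest earlier proof of Theorem~\ref{thm:main} known to us is of this kind, and is due to Bice, de Rancourt, Hubi\v{c}ka and Kone\v{c}n\'y \cite{BRHK}. They replace $\s$ by a universal pseudometric space of sequences on which rigid surjections act. The combinatorial work is then done by the Carlson--Simpson theorem, an infinitary strengthening of the Hales--Jewett theorem.

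The proof below owes something to both approaches. Our notion of largeness and Lemma~\ref{lem:large} are versions for words of Definition~2 and Lemma~3 of \cite{NS}. In section~\ref{section:proof} we treat finitely many types one at a time, starting from the top and changing values by one unit; this idea is also present in \cite{NS}. The use of words follows \cite{Hu,BCHKNV,BRHK}, and formula \eqref{eq:cone} is a one-letter version of the pseudometric of \cite{BRHK}. Distances were already rounded upwards in \cite{LN}.

There are two simplifications. First, words act on the sphere itself, so the only metric to be constructed is the one in \eqref{eq:cone}. Second, once largeness is a property of words, the copy can be built just by appending letters. This removes both the nested copies of \cite{NS} and the Ramsey theorem of \cite{BRHK}.

\section{Notations and definitions.}\label{section:notations}

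Fix an integer $m\geqslant1$, and let $\M$ be the space $\s$ with its metric multiplied by $m$. From now on, $d$ denotes the metric of $\M$.

\subsection{Words and Kat\v{e}tov maps.}

\begin{lemma}\label{lem:cone}
There is a map $(a,x)\mapsto a\cdot x$ from $[0,m]\times\M$ to $\M$ such that
\begin{equation}\label{eq:cone}
d(a\cdot x,\,b\cdot y)=\max\bigl(|a-b|,\ \min(d(x,y),\,a+b)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
We check that the right-hand side is a pseudometric $\rho$ on $[0,m]\times\M$. It is symmetric and vanishes on the diagonal. Let $p=\rho((a,x),(b,y))$ and $q=\rho((b,y),(c,z))$. Then $p+q\geqslant|a-b|+|b-c|\geqslant|a-c|$. If $p\geqslant a+b$, then $p+q\geqslant a+b+|b-c|\geqslant a+c$, and symmetrically if $q\geqslant b+c$. In the remaining case $p\geqslant d(x,y)$ and $q\geqslant d(y,z)$, so $p+q\geqslant d(x,z)$. Hence $p+q\geqslant\rho((a,x),(c,z))$ in all cases.

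Since $\rho((a,x),(b,y))\leqslant\max(|a-b|,d(x,y))$, the metric quotient of $\rho$ is separable and has diameter at most $m$. It therefore embeds isometrically into $\M$.
\end{proof}

Fix such a map. We will use three immediate consequences of \eqref{eq:cone}:
\begin{itemize}
\item[(A)] The point $o=0\cdot x$ does not depend on $x$.
\item[(B)] If $|a-b|\leqslant d(x,y)\leqslant a+b$, then $d(a\cdot x,b\cdot y)=d(x,y)$.
\item[(C)] If $|a-b|\leqslant1$ and $d(x,y)\leqslant1$, then $d(a\cdot x,b\cdot y)\leqslant1$.
\end{itemize}

A \emph{word} is a finite, possibly empty, sequence of letters from $[0,m]$. Concatenation is written as juxtaposition, and words act on $\M$ by
\[ a_1a_2\ldots a_n\cdot x=a_1\cdot(a_2\cdot(\cdots(a_n\cdot x)\cdots)). \]
For $X\subset\M$, a map $g:X\to[0,m]$ is \emph{Kat\v{e}tov} if
\[ \forall x,y\in X\quad |g(x)-g(y)|\leqslant d(x,y)\leqslant g(x)+g(y). \]
The value $0$ is allowed. For instance, $x\mapsto\max(c,d(x,z))$ is Kat\v{e}tov for all $c\in[0,m]$ and $z\in X$.

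\begin{lemma}\label{lem:embedding}
Let $g_1,g_2,\ldots$ be Kat\v{e}tov maps on $X\subset\M$ such that each point of $X$ is a zero of one of them. Then
\[ \varphi(x)=g_1(x)\ldots g_n(x)\cdot x,\quad\text{where $n$ is any index with $g_n(x)=0$,} \]
defines an isometric embedding $\varphi:X\to\M$.
\end{lemma}

\begin{proof}
Put $\varphi_l(x)=g_1(x)\ldots g_l(x)\cdot x$. Applying (B) $l$ times, from the last letter to the first, we get $d(\varphi_l(x),\varphi_l(y))=d(x,y)$. If $g_n(x)=0$, then (A) gives $\varphi_l(x)=\varphi_n(x)$ for all $l\geqslant n$. So $\varphi$ is well defined, and on any two points it agrees with some $\varphi_l$.
\end{proof}

We also need integer approximations to the maps $\max(c,d(\cdot,z))$. For $z\in X$, let $t_z(x)=\lceil d(x,z)\rceil$ be the least integer $\geqslant d(x,z)$.

\begin{defn}
A map $h:X\to\{0,\ldots,m\}$ is \emph{admissible} if there are $z\in X$ and $c\in\{0,\ldots,m\}$ such that, pointwise on $X$,
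\begin{equation}\label{eq:admissible}
\max(c,t_z)\leqslant h\leqslant\max(c+1,t_z).
\end{equation}
\end{defn}

In that case, the Kat\v{e}tov map $g=\max(c,d(\cdot,z))$ satisfies $g\leqslant h\leqslant g+1$. The maps $t_z$ are admissible (take $c=0$), and so is the constant map $m$ (take $c=m$).

\subsection{Large words.}

For $r\in\{0,\ldots,m\}$, let $W_r$ be the set of all words, including the empty one, whose letters lie in $\{r,r+1,\ldots,m\}$. Thus $W_0\supset W_1\supset\dots\supset W_m$.

\begin{defn}\label{defn:large}
Let $\Gamma\subset\M$ and $w\in W_0$. The word $w$ is \emph{$0$-large for $\Gamma$} if $w\cdot x\in\Gamma$ for all $x\in\M$. For $1\leqslant r\leqslant m$, it is \emph{$r$-large for $\Gamma$} if
\[ \forall v\in W_r\ \ \exists u\in W_{r-1}\ \ \bigl(wvu\text{ is $(r-1)$-large for }\Gamma\bigr). \]
\end{defn}

For every $r$, including $r=0$, the definition gives at once:
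\begin{itemize}
\item[(D)] If $w$ is $r$-large for $\Gamma$ and $v\in W_r$, then $wv$ is $r$-large for $\Gamma$.
\end{itemize}

Two facts about largeness are needed. The first, proved in section~\ref{section:proof}, turns a single $m$-large word into a $0$-large word for each point of a countable set.

\begin{lemma}\label{lem:sequence}
Let $X\subset\M$ be countably infinite, and suppose that some word in $W_m$ is $m$-large for $\Gamma$. Then there are admissible maps $h_1,h_2,\ldots$ on $X$ such that for each $x\in X$ there is $n$ with:
\begin{enumerate}
\item[(i)] $h_n(x)=0$.
\item[(ii)] The word $h_1(x)\ldots h_n(x)$ is $0$-large for $\Gamma$.
\end{enumerate}
\end{lemma}

The second provides the $m$-large word.

\begin{lemma}\label{lem:large}
Let $\gamma$ be a finite partition of $\M$ and let $0\leqslant r\leqslant m$. For each $w\in W_0$ there are $v\in W_r$ and $\Gamma\in\gamma$ such that $wv$ is $r$-large for $\Gamma$.
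\end{lemma}

\begin{proof}
We use induction on $r$. For $r=0$, let $v$ be the one-letter word $0$, and let $\Gamma$ be the part containing $w\cdot o$.

Let $r\geqslant1$, write $\gamma=\{\Gamma_1,\ldots,\Gamma_k\}$, and suppose that the statement fails for $w$. Choose $v_1,\ldots,v_k\in W_r$ in turn, as follows. Since $wv_1\ldots v_{i-1}$ is not $r$-large for $\Gamma_i$, there is $v_i\in W_r$ such that
\[ \forall u\in W_{r-1}\ \ \bigl(wv_1\ldots v_iu\text{ is not $(r-1)$-large for }\Gamma_i\bigr). \]
By the induction hypothesis, there are $u\in W_{r-1}$ and $i$ such that $wv_1\ldots v_ku$ is $(r-1)$-large for $\Gamma_i$. As $v_{i+1}\ldots v_ku\in W_{r-1}$, this contradicts the choice of $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\varepsilon>0$ and let $\gamma$ be a finite partition of $\s$. Take $m>1/\varepsilon$, regard $\gamma$ as a partition of $\M$, and let $X$ be a countable dense subset of $\M$. Lemma~\ref{lem:large}, with $r=m$ and $w$ empty, gives a word in $W_m$ which is $m$-large for some $\Gamma\in\gamma$. Let $h_1,h_2,\ldots$ be as in Lemma~\ref{lem:sequence}, and choose Kat\v{e}tov maps $g_i$ with $g_i\leqslant h_i\leqslant g_i+1$.

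Each zero of $h_i$ is a zero of $g_i$, so Lemma~\ref{lem:embedding} gives an isometric embedding $\varphi:X\to\M$. Let $x\in X$, and let $n$ satisfy (i) and (ii). By $n$ applications of (C), the point $\varphi(x)=g_1(x)\ldots g_n(x)\cdot x$ is at distance at most $1$ from $h_1(x)\ldots h_n(x)\cdot x$, which lies in $\Gamma$. Hence $\varphi(X)\subset(\Gamma)_1$.

As $\M$ is complete, the closure of $\varphi(X)$ is isometric to $\M$. As $m\varepsilon>1$, it is contained in $(\Gamma)_{m\varepsilon}$. Dividing all distances by $m$ gives the theorem.
\end{proof}

\section{Proof of Lemma \ref{lem:sequence}.}\label{section:proof}

In this section, large means large for $\Gamma$. A \emph{stage} is a tuple $(h_1,\ldots,h_n;s)$, where the $h_i$ are admissible maps on $X$ and $s:X\to\{0,\ldots,m\}$ satisfies
\[ \forall x\in X\ \ \bigl(h_1(x)\ldots h_n(x)\text{ is $s(x)$-large}\bigr). \]

\begin{claim*}
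For each stage $(h_1,\ldots,h_n;s)$ and each $z\in X$, there is a stage $(h_1,\ldots,h_n,\ldots,h_N;s^*)$ with $N>n$ and $h_N(z)=s^*(z)=0$.
\end{claim*}

The Claim implies the lemma. Indeed, by hypothesis some word $mm\ldots m$ is $m$-large, so there is a stage all of whose maps are constant with value $m$. Start from it and apply the Claim to the points of $X$ one after the other. The step devoted to $z$ gives (i) and (ii) for $z$, and later steps do not alter the maps $h_i$ already chosen.

\begin{proof}[Proof of the Claim]
Write $t=t_z$. The maps $h_1,\ldots,h_n,s,t$ have finite ranges, so we can fix a partition of $X$ into finitely many \emph{cells} on which they are all constant. We first extend the stage so as to have $s\leqslant t$.

Suppose that $s>t$ on some cell. Among such cells, choose one, $P$, on which the value $r$ of $s$ is greatest. Then $r\geqslant1$, and
\begin{equation}\label{eq:max}
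s\leqslant\max(r,t)\quad\text{on }X.
\end{equation}
All points $x\in P$ have the same $r$-large word $w=h_1(x)\ldots h_n(x)$. Definition~\ref{defn:large}, with $v$ empty, gives $u=c_1\ldots c_k\in W_{r-1}$ such that $wu$ is $(r-1)$-large. Let $s'$ be equal to $r-1$ on $P$ and to $s$ elsewhere, and put
\[ h_{n+j}=\max(c_j,t,s')\qquad(1\leqslant j\leqslant k). \]
Then $(h_1,\ldots,h_{n+k};s')$ is a stage:
\begin{itemize}
\item Each $h_{n+j}$ is admissible. Indeed, $s'\leqslant s$ and $r\leqslant c_j+1$, so \eqref{eq:max} gives $\max(c_j,t)\leqslant h_{n+j}\leqslant\max(c_j+1,t)$.
\item If $x\in P$, then $t(x)\leqslant s'(x)=r-1\leqslant c_j$ for all $j$. So the new word of $x$ is $wu$, which is $s'(x)$-large.
\item If $x\notin P$, then the letters appended to the word of $x$ are at least $s'(x)=s(x)$. So the new word is $s'(x)$-large by (D).
\end{itemize}

The new maps are constant on the same cells, and the passage from $s$ to $s'$ lowers the value on one cell and leaves the others unchanged. This operation can therefore be repeated only finitely many times, and we reach a stage $(h_1,\ldots,h_{N-1};s^*)$ with $s^*\leqslant t$. Put $h_N=t$. By (D), $(h_1,\ldots,h_N;s^*)$ is a stage. Finally $h_N(z)=s^*(z)=0$, because $t(z)=0$.
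\end{proof}

This completes the proof of Lemma~\ref{lem:sequence}, and with it that of Theorem~\ref{thm:main}.

\section{Appendix: the spaces $\Ur_m$.}\label{section:appendix}

When distances are integers, the same lemmas give an exact result.

\begin{proof}[Proof of Theorem~\ref{thm:discrete}]
Let $X\subset\M$ be an isometric copy of $\Ur_m$. Each admissible map $h$ on $X$ is Kat\v{e}tov. Indeed, now $t_z=d(\cdot,z)$, so \eqref{eq:admissible} gives $h(x)+h(y)\geqslant d(x,y)$. For $x\neq y$ we have $d(x,y)\geqslant1$, and hence
\[ h(x)\leqslant\max(c+1,t_z(x))\leqslant\max(c,t_z(y))+d(x,y)\leqslant h(y)+d(x,y). \]

Consider the countable set $Y=\{w\cdot o:w\in W_0\}$. Since $0\cdot o=o$, any two points of $Y$ are given by words of the same length. By \eqref{eq:cone} and induction on that length, their distance is an integer. So there is an isometric embedding $e:Y\to\Ur_m$.

Given a finite partition of $\Ur_m$, pull it back to $Y$ by $e$, and add $\M\smallsetminus Y$ to one of the parts. This gives a finite partition $\gamma$ of $\M$. Lemmas~\ref{lem:large} and~\ref{lem:sequence} provide $\Gamma\in\gamma$ and admissible maps $h_1,h_2,\ldots$ on $X$. Lemma~\ref{lem:embedding} applies to these maps themselves. The resulting embedding takes its values in $Y$ by (i) and (A), and in $\Gamma$ by (ii). Composing it with $e$, we obtain a copy of $\Ur_m$ inside one part of the given partition.
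\end{proof}

\end{document}
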